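\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{setting}{Setting}

\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[The Tiling Conjecture with one exceptional generator]{Polygonal words and the Tiling Conjecture\\ with one exceptional generator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Tiling Conjecture of Kim and Wilton states that every minimal diskbusting list of words in a non-abelian free group is polygonal.
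Kim and Oum proved it in rank two, and for lists in which all generators occur equally often.
We call a generator exceptional if it occurs more than three times but less often than some other generator, and we prove the conjecture, in every rank, for all lists with at most one exceptional generator.
This contains both theorems of Kim and Oum and a recent theorem of Le and Tran on short lists.
The main ingredient is a refinement of Seymour's theorem on sums of circuits, which controls how the circuits pass through two given vertices.
We do not settle the conjecture for lists with two or more exceptional generators.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_n$ be the free group of rank $n\geq 2$ with a fixed basis, and let $U$ be a finite list of non-trivial cyclically reduced words in $F_n$.
Roughly speaking, $U$ is \emph{polygonal} if one can glue polygons whose boundaries read powers of words of $U$ into a closed surface, in a non-degenerate way, so that the $1$-skeleton is immersed in the rose with $n$ petals.
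Kim and Wilton \cite{KW12} introduced this notion for a single word, and Kim \cite{Kim11} extended it to sets of words.
Their motivation was Gromov's question on surface subgroups of one-ended hyperbolic groups.
If a word $w$ is polygonal, then the natural square complex of the double $F_n\ast_{\langle w\rangle}F_n$ has a finite cover containing an embedded $\pi_1$-injective closed hyperbolic surface, and the converse holds when the double is hyperbolic.

The \emph{Tiling Conjecture} \cite{KW12,Kim11,KO14} states that $U$ is polygonal whenever it is minimal and diskbusting (see Definition \ref{def:words}).
Kim and Wilton verified it for several explicit families of words.
Kim and Oum \cite{KO14} proved it when $n=2$, and also when all the generators have the same \emph{frequency}, that is, the same number of occurrences in $U$.
Recently, Le and Tran \cite{LT26} proved it for lists of total length at most $2n+4$.
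Wilton \cite{Wil18} answered Gromov's question for graphs of free groups with cyclic edge groups.
However, his theorem does not provide a polygonal surface in the given basis, and the Tiling Conjecture has remained open.

We say that a generator is \emph{exceptional} if its frequency is larger than $3$ and smaller than the largest frequency.
In this paper, we prove the Tiling Conjecture for every list with at most one exceptional generator (Theorem \ref{thm:main}).
There is no restriction on the rank or the length, and no extra hypothesis on the Whitehead graph.
In particular, the conjecture holds when at most two generators occur more than three times, and it holds in rank three when the two largest frequencies are equal.
This falls short of the full conjecture; Remark \ref{rem:limit} indicates where our argument stops.

The proof uses the following reformulation from \cite{KO14}.
The vertex links of a polygonal surface are cycles in the Whitehead graph of $U$, and a family of cycles can be glued into a surface precisely when its multiplicities satisfy a system of linear equations with integer coefficients.
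Hence, it is enough to find a suitable non-negative real solution.
For a regular graph, Kim and Oum obtain one from symmetric differences of perfect matchings.
We write our graph as the sum of a regular weighted graph and a combination of matchings that miss the two exceptional vertices.
The construction of Kim and Oum applies to each summand, but the result does not solve the equations until we add ``cross terms'' between the two summands.
Most of our work goes into the construction of these cross terms.
\smallskip

\noindent\textbf{Other results.}
Seymour \cite{Sey79} characterized the edge weights of a graph that are non-negative combinations of cycles.
In Section \ref{sec:one}, we study how freely one can choose the pairs of edges that these cycles use at one vertex.
In Section \ref{sec:two}, we deduce that if two vertices of weighted degree $d$ are joined by a flow of value $d$, then the pairs used at the two vertices can be matched along any given weight-preserving bijection (Theorem \ref{thm:two}).
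These results hold for arbitrary weighted graphs and do not involve free groups.

In Section \ref{sec:regular}, we prove the decomposition into two summands mentioned above.
In Section \ref{sec:proof}, we combine these results and prove the main theorem.

\section{Preliminary}

In this section, we fix our terminology, recall the results that we use, and state our theorems.

\begin{notation}
Graphs are finite and have no loops, but they may have parallel edges.
Loops created by a contraction are deleted.
A \emph{cycle} is a connected $2$-regular subgraph, so two parallel edges form a cycle of length two.
A \emph{path} has no repeated vertices.

Let $G=(V,E)$ be a graph.
For $X\subset V$, we denote by $\delta(X)$ the set of edges with exactly one end in $X$, and we set $\delta(v)=\delta(\{v\})$.
For $\varphi\in\RR^E$, we write
\[ \varphi[X]:=\sum_{e\in\delta(X)}\varphi(e),\qquad \varphi[v]:=\varphi[\{v\}]. \]
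We say that $X$ \emph{separates} two vertices if it contains exactly one of them.
A \emph{weight} is a function $m\colon E\to\RR_{\geq0}$.
Every weight satisfies the submodular inequality
\[ m[X\cap Y]+m[X\cup Y]\leq m[X]+m[Y]. \]
We denote by $\one_H$ the indicator function of the edge set of a subgraph $H$.
\end{notation}

\begin{definition}[Cycle weightings and transition weights]
A \emph{cycle weighting} of $G$ is a function $c$ from the set of cycles of $G$ to $\RR_{\geq0}$.
Its \emph{load} is the weight $\sum_C c(C)\one_C$.
If the load is $m$, then we call $c$ a \emph{decomposition} of $m$.
For a vertex $v$ and distinct edges $e,f\in\delta(v)$, the \emph{transition weight} is
\[ c_v(e,f):=\sum_{C\ni e,f}c(C). \]
\end{definition}

If $c$ is a decomposition of $m$, then for every $e\in\delta(v)$ we have
\begin{equation}\label{eq:marginal}
\sum_{f\in\delta(v)\setminus\{e\}}c_v(e,f)=m(e).
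\end{equation}
We call an edge $h\in\delta(v)$ \emph{heavy} at $v$ if $2m(h)=m[v]$.
The cycles through $v$ have total weight $m[v]/2$.
Hence, \emph{every cycle of positive weight through $v$ contains every edge that is heavy at $v$}.
We will use this observation repeatedly.

\begin{definition}[Minimal, diskbusting and polygonal lists]\label{def:words}
The list $U$ is \emph{minimal} if no automorphism of $F_n$ decreases the sum of the cyclically reduced lengths of its words.
It is \emph{diskbusting} if there is no splitting $F_n=A\ast B$ with $A,B\neq\{1\}$ such that each word of $U$ is conjugate into $A$ or $B$.

The list $U$ is \emph{polygonal} if there exist a closed surface $S$, obtained by pairing the sides of polygons $P_1,\dots,P_k$, and a locally injective graph map from the $1$-skeleton of $S$ to the rose, such that each $\partial P_i$ reads a non-trivial power of a word of $U$ and $\chi(S)<k$.
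\end{definition}

\begin{definition}[Whitehead graph]
The vertices of the \emph{Whitehead graph} $W(U)$ are the generators and their inverses.
Each occurrence of a cyclic subword $xy$ of length two in a word of $U$ gives an edge joining $x$ and $y^{-1}$.
Thus, the degrees of $v$ and $v^{-1}$ are both equal to the frequency of the corresponding generator.

An occurrence of a letter $x$, preceded cyclically by $z$ and followed by $y$, determines the edge at $x^{-1}$ given by $zx$ and the edge at $x$ given by $xy$.
Matching these two edges for all occurrences, we obtain bijections $\sigma_v\colon\delta(v)\to\delta(v^{-1})$ with $\sigma_{v^{-1}}=\sigma_v^{-1}$.
A cycle weighting $c$ of $W(U)$ is \emph{balanced} if
\[ c_v(e,f)=c_{v^{-1}}(\sigma_v e,\sigma_v f) \]
for every vertex $v$ and all distinct $e,f\in\delta(v)$.
\end{definition}

The following theorem translates the Tiling Conjecture into graph theory.
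Part (1) goes back to Whitehead, Berge, Stong and Stallings.

\begin{theorem}[See {\cite[Proposition 7 and Lemma 10]{KO14}}]\label{thm:KO}
Let $n\geq2$.
\begin{enumerate}
\item The list $U$ is minimal and diskbusting if and only if $W(U)$ is connected and $\#\delta(X)\geq\deg(v)$ for every vertex $v$ and every set $X$ separating $v$ and $v^{-1}$.
\item The list $U$ is polygonal if and only if $W(U)$ has an integer-valued balanced cycle weighting that is positive on some cycle of length at least three.
\end{enumerate}
\end{theorem}

We also need three theorems from combinatorial optimization (see \cite{Sch03} for an exposition).
We say that a weight $m$ satisfies the \emph{cut condition} if $2m(e)\leq m[X]$ for every $X\subset V$ and every $e\in\delta(X)$.

\begin{theorem}[See \cite{Sey79}]\label{thm:Seymour}
A weight has a decomposition if and only if it satisfies the cut condition.
\end{theorem}

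\begin{theorem}[See \cite{Edm65}]\label{thm:Edmonds}
Let $r>0$, and let $m$ be a weight such that $m[v]=r$ for every vertex $v$ and $m[X]\geq r$ whenever $\#X$ is odd.
Then $m$ is a non-negative linear combination of indicator functions of perfect matchings.
\end{theorem}

Let $T\subset V$ be a non-empty set of even cardinality.
A set $X\subset V$ is \emph{$T$-odd} if $\#(X\cap T)$ is odd.
A \emph{$T$-join} is a set $J$ of edges such that the vertices of odd degree in $J$ are exactly those of $T$.
Note that $\#(J\cap\delta(X))$ is odd if and only if $X$ is $T$-odd.

\begin{theorem}[See \cite{EJ73}]\label{thm:EJ}
Let $r>0$, and let $m$ be a weight such that $m[X]\geq r$ for every $T$-odd set $X$.
Then there exist numbers $b_J\geq0$, indexed by the $T$-joins, such that $\sum_J b_J=r$ and $\sum_J b_J\one_J\leq m$.
\end{theorem}

The following theorem is our main result.

\begin{theorem}\label{thm:main}
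Let $n\geq2$, and let $U$ be a minimal diskbusting list of cyclically reduced words in $F_n$ with at most one exceptional generator.
Then $U$ is polygonal.
Moreover, $W(U)$ has an integer-valued balanced cycle weighting whose load is constant and all of whose transition weights are positive.
\end{theorem}

Since the load is constant, this also proves the uniform version of the conjecture, proposed in \cite{LT26}, for these lists.

\begin{corollary}\label{cor:main}
A minimal diskbusting list in $F_n$, $n\geq 2$, is polygonal in each of the following cases:
\begin{enumerate}
\item at most two generators occur more than three times;
\item at least $n-1$ generators have the largest frequency;
\item the total length of the list is at most $2n+6$.
\end{enumerate}
\end{corollary}

Case (2) contains both theorems of Kim and Oum, and case (3) contains the theorem of Le and Tran.

\begin{example}
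The Whitehead graph of
\[ w=a^2b^2cb^{-1}c^{-1}ba^{-1}b^{-1}aca^{-1}c^{-1}\in F_3 \]
is the complete graph on six vertices with the edge joining $c$ and $c^{-1}$ removed.
By Theorem \ref{thm:KO} (1), $w$ is minimal and diskbusting.
The frequencies are $5,5,4$, so $w$ is polygonal by Theorem \ref{thm:main}.
It does not satisfy the hypotheses of the theorems of \cite{KO14,LT26} quoted above.
\end{example}

The main tool in the proof is the following refinement of Theorem \ref{thm:Seymour}.

\begin{theorem}\label{thm:two}
Let $m$ be a weight satisfying the cut condition, and let $s,t$ be distinct vertices.
Assume that $m$ is positive on $\delta(s)\cup\delta(t)$, that $m[s]=m[t]=d>0$, and that $m[X]\geq d$ for every $X$ separating $s$ and $t$.
Then for every bijection $\sigma\colon\delta(s)\to\delta(t)$ preserving $m$, there exists a decomposition $c$ of $m$ such that
\[ c_s(e,f)=c_t(\sigma e,\sigma f) \]
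for all distinct $e,f\in\delta(s)$.
\end{theorem}

\section{Transition weights at one vertex}\label{sec:one}

In this section, we assign a cost to each pair of edges at one vertex, and we bound the smallest cost of a decomposition.

\begin{definition}[Pairings and admissible partitions]
Let $A$ be a non-empty finite set, and let $x\colon A\to\RR_{>0}$ have total weight $d$.
Assume that $2x(e)\leq d$ for every $e\in A$.
A \emph{pairing} is a non-negative function $p$ on the two-element subsets of $A$ such that
\[ \sum_{f\neq e}p(e,f)=x(e)\qquad(e\in A). \]
A partition $\pi$ of $A$ is \emph{admissible} if each block has weight at most $d/2$.
We denote by $\mathcal P(\pi)$ the compact set of pairings that vanish on every pair contained in a block of $\pi$.
\end{definition}

The partition into singletons is admissible.
Moreover, $\mathcal P(\pi)$ is non-empty for every admissible $\pi$.
To see this, divide a circle of length $d$ into arcs of lengths $x(e)$ so that each block occupies one interval, and pair antipodal points.

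For a real function $\omega$ on the two-element subsets of $A$, we set
\[ \ip{\omega}{p}:=\sum_{\{e,f\}}\omega(e,f)p(e,f),\qquad
\beta(\omega):=\max_{\pi\ \mathrm{admissible}}\ \min_{p\in\mathcal P(\pi)}\ip{\omega}{p}. \]
We apply this to $A=\delta(s)$ and $x=m|_{\delta(s)}$.
By \eqref{eq:marginal}, $c_s$ is a pairing for every decomposition $c$ of $m$.
Note that $\beta(\omega)$ depends only on $x$ and $\omega$, and not on the rest of the graph.

\begin{proposition}\label{prop:one}
Let $m$ be a weight satisfying the cut condition.
Let $s$ be a vertex such that $d:=m[s]>0$ and $m$ is positive on $\delta(s)$.
Assume that there is a vertex $t\neq s$ such that $m[X]\geq d$ for every $X$ separating $s$ and $t$.
Then for every $\omega$, there exists a decomposition $c$ of $m$ with $\ip{\omega}{c_s}\leq\beta(\omega)$.
\end{proposition}

We first record an elementary fact about two paths.

\begin{lemma}\label{lem:paths}
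Let $P$ and $P'$ be paths from $s$ to $t$.
Every bridge of the graph $P\cup P'$ lies on both paths and separates $s$ from $t$ in $P\cup P'$.
If $P\cup P'$ has no bridge, then $\one_P+\one_{P'}$ has a decomposition.
\end{lemma}

\begin{proof}
Set $y=\one_P+\one_{P'}$. Then $y[X]$ is even for every $X$.
If $g$ is the only edge of $P\cup P'$ in $\delta(X)$, then $y(g)=2$.
Each path crosses $\delta(X)$ exactly once, so $X$ separates $s$ and $t$.

Suppose that $2y(e)>y[X]$ for some $e\in\delta(X)$.
Since $y(e)\leq2$ and $y[X]$ is even, we have $y(e)=y[X]=2$, and so $e$ is a bridge.
The second assertion now follows from Theorem \ref{thm:Seymour}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
We use induction on $\#V$.
If $\#V=2$, then every pairing defines a decomposition into cycles of length two, and the assertion is clear.
Assume that $\#V\geq3$, and set $x=m|_{\delta(s)}$.
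\smallskip

\noindent\emph{Step 1: Reduction to an extreme weight.}
Let $Q$ be the set of weights $y$ that satisfy the cut condition and agree with $x$ on $\delta(s)$.
For a vertex $\tau\neq s$, set
\[ Q_\tau:=\{y\in Q\mid y[X]\geq d\text{ for every }X\subset V\setminus\{s\}\text{ containing }\tau\}. \]
For an edge $\tau\notin\delta(s)$, let $Q_\tau$ be the set of $y\in Q$ such that $2y(\tau)\geq d$ and $y[X]\geq d$ for every $X\subset V\setminus\{s\}$ containing both ends of $\tau$.
If $v$ is an end of such an edge $\tau$, then
\begin{equation}\label{eq:inclusion}
Q_\tau\subset Q_v,
\end{equation}
because a set $X$ containing exactly one end of $\tau$ satisfies $y[X]\geq2y(\tau)\geq d$.

For $y\in Q$, let $\Phi(y)$ be the minimum of $\ip{\omega}{c_s}$ over all decompositions $c$ of $y$.
This is a convex function on $Q$.
Each $Q_\tau$ is a polyhedron containing no line.
Hence, every $y\in Q_\tau$ can be written as
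\begin{equation}\label{eq:convex}
y=\sum_i\lambda_iy_i+z,\qquad\lambda_i>0,\quad\sum_i\lambda_i=1,
\end{equation}
where the $y_i$ are extreme points of $Q_\tau$, and $z$ is a weight that satisfies the cut condition and vanishes on $\delta(s)$.
Since $z$ decomposes into cycles avoiding $s$, we have $\Phi(y)\leq\sum_i\lambda_i\Phi(y_i)$.

Let $\cV$ be the finite set of all extreme points of all the $Q_\tau$.
Since $m\in Q_t$, it is sufficient to prove that $\max_{\cV}\Phi\leq\beta(\omega)$.
Take a linear functional $\ell$ on $\RR^E$ that has positive coefficients and is injective on $\cV$.
Among the points of $\cV$ maximizing $\Phi$, let $y$ be the one minimizing $\ell$.
Suppose that $y\in Q_\tau$, and write $y$ as in \eqref{eq:convex}.
Then every $y_i$ maximizes $\Phi$ on $\cV$, and $\ell(y)\geq\sum_i\lambda_i\ell(y_i)$.
This forces $y_i=y$ for every $i$.

We replace $m$ by $y$. Thus, \emph{$m$ belongs to some $Q_\tau$, and it is an extreme point of every $Q_\tau$ that contains it}.
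By \eqref{eq:inclusion}, there is a vertex $t_0$ with $m\in Q_{t_0}$.
\smallskip

\noindent\emph{Step 2: Removal of tight sets.}
We call $X\subset V\setminus\{s\}$ \emph{tight} if $2m(h)=m[X]$ for some $h\in\delta(X)$.
Suppose that there is a tight set $X$ with $\#X\geq2$, and fix such an edge $h$.
We use the standard operation of splitting the graph along a tight cut (cf.\ \cite{Sey79}).

Let $G'$ be the graph obtained by contracting $X$ to a vertex, and let $G''$ be the graph obtained by contracting $V\setminus X$ to a vertex.
The induced weights satisfy the cut condition.
The induction hypothesis applies to $G'$, $s$ and the image of $t_0$, and gives a decomposition $c'$ with $\ip{\omega}{c'_s}\leq\beta(\omega)$.
Let $c''$ be any decomposition of the weight on $G''$.

In both graphs, $h$ is heavy at the contracted vertex.
Hence, each cycle of positive weight through that vertex contains $h$ and exactly one other edge $e\in\delta(X)$, and the cycles containing $h$ and $e$ have total weight $m(e)$.
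If a cycle $C'$ of $G'$ and a cycle $C''$ of $G''$ have positive weights and both contain $h$ and $e$, then their edges together form a cycle of $G$.
We give it the weight $c'(C')c''(C'')/m(e)$, and we keep the weights of the cycles avoiding the contracted vertices.
The result is a decomposition $c$ of $m$ with $c_s=c'_s$, which proves the assertion in this case.

From now on, we assume that every tight set is a singleton.
In particular, $V\setminus\{s\}$ is not tight, so
\begin{equation}\label{eq:light}
2m(e)<d\quad\text{for every }e\in\delta(s).
\end{equation}

\noindent\emph{Step 3: The weight is a sum of paths.}
We call $\tau$ a \emph{sink} if $m\in Q_\tau$ and $\tau$ is either an edge or a vertex at which no edge is heavy.
A sink exists.
Indeed, if an edge $h$ is heavy at $t_0$, then $2m(h)=m[t_0]\geq d$.
In that case $h\notin\delta(s)$ by \eqref{eq:light}, and $m\in Q_h$.

Let $\tau$ be any sink.
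If $\tau$ is a vertex, set $G_\tau=G$ and $t=\tau$.
If $\tau$ is an edge, let $G_\tau$ be the graph obtained by subdividing $\tau$ with a new vertex $t$, and give both halves $L,R$ of $\tau$ the weight $m(\tau)$.
The weight on $G_\tau$ satisfies the cut condition, since it has a decomposition.
In both cases, every set separating $s$ and $t$ in $G_\tau$ has cut weight at least $d$.
To check this when $\tau$ is an edge, let $X$ contain $t$ but not $s$.
If $X$ contains both ends of $\tau$, we use $m\in Q_\tau$; otherwise $m[X]\geq2m(\tau)\geq d$.
By a \emph{minimum cut}, we mean a cut of $G_\tau$ of weight $d$ separating $s$ and $t$.

Add to $G_\tau$ a new edge of weight $d$ joining $s$ and $t$.
The cut condition still holds, and the new edge is heavy at $s$.
Taking a decomposition and deleting the new edge, we obtain
\[ m=\sum_Pa_P\one_P+\sum_Cb_C\one_C,\qquad\sum_Pa_P=d, \]
on $G_\tau$, where the $P$ are paths from $s$ to $t$, the $C$ are cycles avoiding $s$, and all coefficients are positive.

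We call a path $P$ from $s$ to $t$ in $G_\tau$ \emph{good} if it satisfies the following conditions:
\begin{enumerate}
\item[(a)] every edge of $P$ has positive weight;
\item[(b)] if $P$ passes through $v\notin\{s,t\}$, then it contains every edge that is heavy at $v$;
\item[(c)] $P$ has exactly one edge in each minimum cut.
\end{enumerate}
All the paths and cycles in the above sum satisfy (a) and (b).
Since $\sum_Pa_P=d$, the paths also satisfy (c), and the cycles do not meet any minimum cut.

Regard one of the cycles $C$ as a cycle of $G$.
The inequalities defining $Q_\tau$ that are equalities at $m$ are of three kinds.
They come from edges of weight zero, from heavy edges at vertices other than $s$ and $t$, and from minimum cuts.
Here we use Step 2, and we note that the equality $2m(\tau)=d$ for an edge $\tau$ says that $\delta(t)$ is a minimum cut.
Adding a multiple of $\one_C$ preserves all these equalities.
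Hence, $m\pm\varepsilon\one_C\in Q_\tau$ for small $\varepsilon>0$, which contradicts the extremality of $m$.
Therefore, no cycle occurs, and
\begin{equation}\label{eq:paths}
m=\sum_Pa_P\one_P,\qquad m[t]=d,
\end{equation}
where all the paths are good. In particular,
\begin{equation}\label{eq:half}
2m(g)=d\quad\text{for every edge }g\text{ that is a sink}.
\end{equation}

We will use two properties of good paths.
\begin{enumerate}
\item[(U)] \emph{Let $\varphi$ be a real linear combination of indicator functions of good paths.
Assume that $\varphi$ vanishes on $\delta(s)$ and, if $\tau$ is an edge, that $\varphi(L)=0$. Then $\varphi=0$.}
\item[(E)] \emph{If $P,P'$ are good and $g$ is a bridge of $P\cup P'$, then exchanging the parts of $P$ and $P'$ after $g$ gives two good paths.}
\end{enumerate}
For (U), the coefficients of the combination sum to $\varphi[s]=0$, so $\varphi$ has sum zero on each minimum cut.
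If $\tau$ is an edge, it follows that $\varphi(R)=0$, and we can regard $\varphi$ as a function on $E$.
As above, $m\pm\varepsilon\varphi\in Q_\tau$ for small $\varepsilon$, and hence $\varphi=0$.

For (E), the two new walks are paths by Lemma \ref{lem:paths}, and they inherit (a) and (b).
Each of them meets every minimum cut, and together they meet it twice. This gives (c).
\smallskip

\noindent\emph{Step 4: Construction of a partition.}
Fix a sink $\tau$.
We construct an admissible partition $\pi$ of $\delta(s)$ such that every $p\in\mathcal P(\pi)$ equals $c_s$ for some decomposition $c$ of $m$.
This implies that $\Phi(m)\leq\beta(\omega)$ and finishes the proof.

First, assume that $\tau$ is a vertex.
By \eqref{eq:paths} and (U), each $e\in\delta(s)$ is the first edge of a unique good path $P_e$, and $m=\sum_ex(e)\one_{P_e}$.
Let $\pi$ be the partition of $\delta(s)$ according to the last edge of $P_e$.
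The weight of a block equals the weight of an edge at $t$, which is at most $m[t]/2=d/2$. Hence, $\pi$ is admissible.
If $e$ and $f$ lie in different blocks, then $P_e\cup P_f$ has no bridge, since otherwise (E) would give a second good path starting with $e$.
For $p\in\mathcal P(\pi)$, we have
\[ m=\sum_{\{e,f\}}p(e,f)\bigl(\one_{P_e}+\one_{P_f}\bigr). \]
Decomposing each non-zero term by Lemma \ref{lem:paths}, we obtain a decomposition $c$ of $m$.
The term indexed by $\{e,f\}$ has only the edges $e$ and $f$ at $s$, so $c_s=p$.

Next, assume that $\tau$ is an edge.
By (U), for each $e\in\delta(s)$ there is at most one good path $P_e^L$ starting with $e$ and ending with $L$, and at most one good path $P_e^R$ starting with $e$ and ending with $R$.
By \eqref{eq:paths}, at least one of them exists.
Let $A_L$ be the set of $e$ for which only $P_e^L$ exists, let $A_R$ be the set of $e$ for which only $P_e^R$ exists, and let $A_0$ be the rest of $\delta(s)$.
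For $e\in A_0$, the edge $e$ is a bridge of $P_e^L\cup P_e^R$.
Let $g(e)$ be the bridge of this graph nearest to $t$; it is different from $L$ and $R$.
Let $\pi$ consist of $A_L$, $A_R$ and the fibers of the map $e\mapsto g(e)$ on $A_0$, with empty sets omitted.

We check that $\pi$ is admissible.
By \eqref{eq:paths}, the weights of $A_L$ and $A_R$ are at most $m(L)=m(R)=d/2$, and the weight of the fiber over an edge $g$ is at most $m(g)$.
Suppose that $2m(g)>d$. Then $g\notin\delta(s)$.
Let $X\subset V\setminus\{s\}$ contain both ends of $g$.
In $G_\tau$, each path of \eqref{eq:paths} containing $g$ enters and leaves $X$, so $m[X]\geq2m(g)>d$.
We also have $m[X\cup\{t\}]\geq d$ in $G_\tau$.
The weight of $\delta(X)$ in $G$ is the smaller of these two numbers, so it is at least $d$.
Thus, $g$ is a sink, which contradicts \eqref{eq:half}.

Let $e$ and $f$ lie in different blocks.
We can name them so that $P_e^L$ and $P_f^R$ exist.
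Suppose that $P_e^L\cup P_f^R$ has a bridge $g$.
Then (E) produces $P_e^R$ and $P_f^L$, so $e,f\in A_0$.
Moreover, $g$ is a bridge of both $P_e^L\cup P_e^R$ and $P_f^L\cup P_f^R$, and these two graphs coincide after $g$.
Hence, $g(e)=g(f)$, which is a contradiction.
Therefore, $P_e^L\cup P_f^R$ has no bridge.

Finally, take $p\in\mathcal P(\pi)$.
Since $\sum_{\{e,f\}}p(e,f)=d/2=m(L)$, we see from \eqref{eq:paths} and (U) that
\[ m=\sum_{\{e,f\}}p(e,f)\bigl(\one_{P_e^L}+\one_{P_f^R}\bigr), \]
where the sum is over the pairs in different blocks, named as above.
Decomposing each term by Lemma \ref{lem:paths} and suppressing $t$, we obtain a decomposition $c$ of $m$ with $c_s=p$.
\end{proof}

\section{Matching the transition weights at two vertices}\label{sec:two}

In this section, we prove Theorem \ref{thm:two}.
The first step is to show that the transition weights at $t$ can be confined to any $\mathcal P(\pi)$ without losing the bound at $s$.

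\begin{lemma}\label{lem:star}
Let $m,s,t$ be as in Theorem \ref{thm:two}.
For every admissible partition $\pi$ of $\delta(t)$ and every real function $\omega$ on the two-element subsets of $\delta(s)$, there exists a decomposition $c$ of $m$ such that
\[ c_t\in\mathcal P(\pi)\quad\text{and}\quad\ip{\omega}{c_s}\leq\beta(\omega). \]
\end{lemma}

\begin{proof}
For each block $B$ of $\pi$, we add a vertex $t_B$ and move the ends of the edges of $B$ from $t$ to $t_B$.
We join $t_B$ to $t$ by an edge $h_B$ whose weight is the total weight $m(B)$ of $B$.
We denote the resulting graph and weight by $G^\pi$ and $m^\pi$.

Let $Y$ be a set of vertices of $G^\pi$ with $t\notin Y$, and set $X=Y\cap V$.
Let $i_B$ be the total weight of the edges of $B$ whose other end lies in $X$.
Then
\begin{equation}\label{eq:star}
m^\pi[Y]=m[X]+2\sum_{B\colon t_B\in Y}\bigl(m(B)-i_B\bigr).
\end{equation}
In particular, $m^\pi[Y]\geq m[X]$, so every cut of $G^\pi$ separating $s$ and $t$ has weight at least $d$.

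We check the cut condition for an edge $e\in\delta(Y)$.
If $e$ is an edge of $G$ lying in the cut $\delta(X)$ of $G$, then $2m(e)\leq m[X]\leq m^\pi[Y]$.
If $e$ is any other edge of $G$, then $e$ belongs to a block $B$ with $t_B\in Y$, and its other end is not in $X$.
Then $m(e)\leq m(B)-i_B$, and we can use \eqref{eq:star}.

It remains to consider $e=h_B$ with $t_B\in Y$.
By \eqref{eq:star}, it is sufficient to see that $m[X]\geq2i_B$.
If $s\in X$, then $m[X]\geq d\geq2m(B)\geq2i_B$.
If $s\notin X$, then $X\cup\{t\}$ separates $s$ and $t$, and so
\[ d\leq m[X\cup\{t\}]\leq m[X]+d-2i_B. \]

Now, Proposition \ref{prop:one} gives a decomposition of $m^\pi$ whose cost at $s$ is at most $\beta(\omega)$.
The edge $h_B$ is heavy at $t_B$.
Hence, a cycle of positive weight either avoids $t$ and all the $t_B$, or meets these vertices in a single path $t_B,t,t_{B'}$ with $B\neq B'$.
Contracting the edges $h_B$, we obtain the required decomposition of $m$.
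\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
For a decomposition $c$ of $m$, set $\sigma^\ast c_t(e,f):=c_t(\sigma e,\sigma f)$.
The set of all differences $c_s-\sigma^\ast c_t$ is non-empty, compact and convex.
Suppose that it does not contain $0$.
By the separation theorem, there exists $\omega$ such that
\[ \ip{\omega}{c_s}>\ip{\omega}{\sigma^\ast c_t} \]
for every decomposition $c$ of $m$.
Let $\pi$ be an admissible partition of $\delta(s)$ attaining the maximum in the definition of $\beta(\omega)$.
Applying Lemma \ref{lem:star} to the partition $\sigma(\pi)$, we obtain a decomposition $c$ with $\sigma^\ast c_t\in\mathcal P(\pi)$ and
\[ \ip{\omega}{c_s}\leq\beta(\omega)=\min_{p\in\mathcal P(\pi)}\ip{\omega}{p}\leq\ip{\omega}{\sigma^\ast c_t}. \]
This is a contradiction.
\end{proof}

\section{Reduction to a regular weight}\label{sec:regular}

In this section, we consider weights that are regular except at two vertices.
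We make them regular by subtracting matchings, while keeping the lower bounds on cuts.

\begin{setting}\label{setting}
Let $G$ be a graph with vertex set $V=T\sqcup\{u,u'\}$, where $T$ is non-empty and $\#T$ is even.
Fix $d>0$.
For $r\geq d$, we say that a weight $m$ has \emph{type $r$} if it satisfies the following conditions:
\begin{enumerate}
\item $m[v]=r$ for every $v\in T$, and $m[X]\geq r$ for every $T$-odd set $X$;
\item $m[u]=m[u']=d$, and $m[X]\geq d$ for every $X$ separating $u$ and $u'$.
\end{enumerate}
By a \emph{matching of $T$}, we mean a perfect matching of the subgraph induced on $T$.
\end{setting}

\begin{lemma}\label{lem:peel}
If $m$ has type $r>d$, then there exists a matching $N$ of $T$ such that $m-\varepsilon\one_N$ is a weight of type $r-\varepsilon$ for all sufficiently small $\varepsilon>0$.
\end{lemma}

\begin{proof}
Let $\cS$ be the family of sets $X$ with $u\in X$, $u'\notin X$ and $m[X]=d$.
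It is sufficient to find a matching $N$ of $T$ such that
\begin{enumerate}
\item[(i)] every edge of $N$ has positive weight;
\item[(ii)] $N\cap\delta(X)=\emptyset$ for every $X\in\cS$;
\item[(iii)] $\#(N\cap\delta(Y))=1$ for every $T$-odd set $Y$ with $m[Y]=r$.
\end{enumerate}

By submodularity, $\cS$ is closed under union and intersection.
Since $d<r$, no member of $\cS$ is $T$-odd.
Take a maximal chain
\[ \{u\}=X_0\subsetneq X_1\subsetneq\dots\subsetneq X_k=V\setminus\{u'\} \]
in $\cS$, and set $R_i=X_i\setminus X_{i-1}$.
The sets $R_i$ partition $T$, and each has even cardinality.
For $X\in\cS$, the set $(X\cap X_i)\cup X_{i-1}$ belongs to $\cS$, so it equals $X_{i-1}$ or $X_i$.
Therefore,
\begin{equation}\label{eq:regions}
\text{each }R_i\text{ is contained in }X\text{ or disjoint from }X,\text{ for every }X\in\cS.
\end{equation}

Take numbers $b_J$ as in Theorem \ref{thm:EJ}.
If $b_J>0$, then the edges of $J$ have positive weight, and $J$ has exactly one edge in $\delta(Y)$ for each $T$-odd set $Y$ with $m[Y]=r$.
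In particular, $J$ has degree one at each vertex of $T$.
Every $T$-join has an even number of edges in $\delta(X_i)$, so the $T$-joins meeting $\delta(X_i)$ have total coefficient at most $d/2$.
Since $d<r$, for each $i\geq1$ there is a $T$-join $J_i$ with $b_{J_i}>0$ that meets neither $\delta(X_{i-1})$ nor $\delta(X_i)$.
The edges of $J_i$ incident with $R_i$ form a perfect matching $N_i$ of $R_i$.

Set $N=N_1\cup\dots\cup N_k$.
Then (i) holds, and (ii) follows from \eqref{eq:regions}.

Let $Y$ be as in (iii).
Replacing $Y$ by its complement if necessary, we assume that $u'\notin Y$.
For each $j$, the number $\#(N_j\cap\delta(Y))$ is at most $\#(J_j\cap\delta(Y))=1$, and it has the same parity as $\#(Y\cap R_j)$.
Hence, we have to show that $\#(Y\cap R_j)$ is odd for exactly one $j$.
Let $i$ be the smallest such index.
Then $X_i\cap Y$ is $T$-odd and $X_i\cup Y$ separates $u$ and $u'$, so
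\[ r+d\leq m[X_i\cap Y]+m[X_i\cup Y]\leq m[X_i]+m[Y]=d+r. \]
It follows that $X_i\cup Y\in\cS$.
By \eqref{eq:regions}, for $j>i$ the set $Y\cap R_j$ is empty or equal to $R_j$, so its cardinality is even. This proves (iii).
\end{proof}

\begin{proposition}\label{prop:split}
Let $m$ be a weight of type $D\geq d$.
Then there exist a weight $m_1$ of type $d$ and numbers $a_N\geq0$, indexed by the matchings of $T$, such that
\[ m=m_1+\sum_Na_N\one_N\quad\text{and}\quad\sum_Na_N=D-d. \]
\end{proposition}

\begin{proof}
Consider the families $(a_N)$ of non-negative numbers such that $r:=D-\sum_Na_N\geq d$ and $m-\sum_Na_N\one_N$ is a weight of type $r$.
They form a compact set containing $0$.
Take a family that minimizes $r$. Then $r=d$ by Lemma \ref{lem:peel}.
\end{proof}

\section{Proof of polygonality}\label{sec:proof}

In this section, we prove Theorem \ref{thm:main} and Corollary \ref{cor:main}.
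We begin with the construction that Kim and Oum \cite{KO14} used for regular graphs.

\begin{lemma}\label{lem:square}
Let $y=\sum_Ma_M\one_M$, where $a_M\geq0$ and $M$ ranges over the perfect matchings of a graph.
Then there exists a cycle weighting $c$ such that $c_v(e,f)=y(e)y(f)$ for every vertex $v$ and all distinct $e,f\in\delta(v)$.
\end{lemma}

\begin{proof}
For each ordered pair $(M,M')$, the symmetric difference $M\triangle M'$ is a disjoint union of cycles.
We give each of these cycles the weight $a_Ma_{M'}/2$, and we sum over all pairs.
One of the cycles of $M\triangle M'$ contains $e$ and $f$ if and only if one of the two matchings contains $e$ and the other contains $f$.
Hence, $c_v(e,f)=y(e)y(f)$.
\end{proof}

\begin{proposition}\label{prop:product}
In Setting \ref{setting}, let $m$ be a weight of type $D\geq d$.
Assume that $d\geq2$ and that every edge incident with $u$ or $u'$ has weight $1$.
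Then for every bijection $\sigma\colon\delta(u)\to\delta(u')$, there exists a cycle weighting $c$ of $G$ with the following properties:
\begin{enumerate}
\item $c_v(e,f)=m(e)m(f)$ for every $v\in T$ and all distinct $e,f\in\delta(v)$;
\item $c_u(e,f)=c_{u'}(\sigma e,\sigma f)\geq1$ for all distinct $e,f\in\delta(u)$;
\item the load of $c$ on each edge of weight $1$ is $D-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $m=m_1+m_0$ with $m_0=\sum_Na_N\one_N$ as in Proposition \ref{prop:split}.
Note that $m_1=m$ on $\delta(u)\cup\delta(u')$.
We will realize separately the three terms on the right-hand side of
\begin{equation}\label{eq:expand}
m(e)m(f)=m_1(e)m_1(f)+m_0(e)m_0(f)+\bigl(m_1(e)m_0(f)+m_0(e)m_1(f)\bigr).
\end{equation}

A set of odd cardinality is $T$-odd or separates $u$ and $u'$.
Hence, Theorem \ref{thm:Edmonds} applies to $m_1$.
Let $c^1$ be the cycle weighting given by Lemma \ref{lem:square} for $m_1$.
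Let $c^0$ be the one given by Lemma \ref{lem:square} for $m_0$ on the subgraph induced on $T$.

To construct the cross term, fix a matching $N$ of $T$.
We give $G$ the weight $m_1$, and we add a parallel copy of each edge of $N$ with weight $d$.
We claim that the resulting weight $\hat m$ satisfies the cut condition.
Take $X\subset V$ and $e\in\delta(X)$, and let $k$ be the number of new edges in $\delta(X)$.
Then $\hat m[X]=m_1[X]+kd$, and $k$ is odd if and only if $X$ is $T$-odd.
There are three cases.
\begin{itemize}
\item The edge $e$ is new. If $k\geq2$, then $\hat m[X]\geq2d$.
If $k=1$, then $m_1[X]\geq d$, and again $\hat m[X]\geq2d$.
\item The edge $e$ is old and joins $u$ and $u'$. Then $\hat m[X]\geq d\geq2=2\hat m(e)$.
\item The edge $e$ is old and has an end $v\in T$. If $k\geq1$, then $\hat m[X]\geq m_1(e)+d\geq2m_1(e)$.
If $k=0$, then $X\triangle\{v\}$ is $T$-odd, and so
\[ d\leq m_1[X\triangle\{v\}]\leq m_1[X]+d-2m_1(e). \]
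\end{itemize}
This proves the claim.

We have $\hat m[u]=\hat m[u']=d$, and $\hat m[X]\geq d$ for every $X$ separating $u$ and $u'$.
By Theorem \ref{thm:two}, there is a decomposition of $\hat m$ whose transition weights at $u$ and $u'$ are matched by $\sigma$.
At each $v\in T$, the new edge is heavy.
Hence, the transition weight between the new edge and an old edge $e$ is $m_1(e)$, and the transition weight between two old edges is zero.

A cycle containing both an edge of $N$ and its copy consists of these two edges.
We discard such cycles, which avoid $u$ and $u'$.
In the remaining cycles, we replace each new edge by the edge of $N$ parallel to it.
This gives a cycle weighting $c^N$ of $G$ such that
\[ c^N_v(e,f)=m_1(e)\one_N(f)+\one_N(e)m_1(f) \]
for $v\in T$ and distinct $e,f\in\delta(v)$.
Its transition weights at $u$ and $u'$ are matched by $\sigma$, and its load is $1$ on $\delta(u)\cup\delta(u')$.

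Now, set
\[ c:=c^1+c^0+\sum_Na_Nc^N. \]
Property (1) follows from \eqref{eq:expand}.
Property (2) holds because the transition weights of $c^1$ at $u$ and $u'$ are all equal to $1$, and those of $c^0$ vanish.
If an edge of weight $1$ has an end in $T$, then its load is $D-1$ by (1) and \eqref{eq:marginal}.
If it joins $u$ and $u'$, then its load is $(d-1)+\sum_Na_N=D-1$. This proves (3).
\end{proof}

To apply this proposition to Whitehead graphs, we need the following observation.

\begin{lemma}\label{lem:bridge}
If $n\geq2$ and $U$ is minimal and diskbusting, then $W(U)$ has no bridge.
In particular, every generator has frequency at least $2$.
\end{lemma}

\begin{proof}
We use Theorem \ref{thm:KO} (1).
Suppose that $\delta(X)$ consists of one edge, and let $v$ be its end in $X$.
If $v^{-1}\in X$, then $X\setminus\{v\}$ separates $v$ and $v^{-1}$ with only $\deg(v)-1$ edges, which is impossible.
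Hence, $X$ separates $v$ and $v^{-1}$, and $\deg(v)=1$.
Since $W(U)$ is connected, we have $X=\{v\}$.
The same argument shows that the complement of $X$ is a singleton, which contradicts $n\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $W=W(U)$, and let $D$ be the largest frequency.
Fix a generator $a$ of frequency $D$.
If there is an exceptional generator, we call it $u$; otherwise, we take any generator $u\neq a$.
Set $u'=u^{-1}$ and $d=\deg(u)$. By Lemma \ref{lem:bridge}, we have $2\leq d\leq D$.
We call a vertex $v\notin\{u,u'\}$ \emph{small} if $\deg(v)<D$.
By the assumption, every small vertex has degree $2$ or $3$.

We give every edge of $W$ the weight $1$, and we replace each small vertex $v$ by a weighted graph $B_v$ as follows.
\begin{itemize}
\item If $\deg(v)=2$, then $B_v$ has two vertices $v_1,v_2$, joined by an edge of weight $D-1$.
\item If $\deg(v)=3$, then $B_v$ is the complete graph on $v_0,v_1,v_2,v_3$.
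The edges at $v_0$ have weight $D/3$, and the other three edges have weight $D/3-1/2$.
\end{itemize}
We attach the $i$-th edge of $\delta(v)$ to $v_i$ for $i\geq 1$.
Let $G$ and $m$ be the resulting graph and weight, and let $T$ be the set of vertices of $G$ other than $u$ and $u'$.
Then $T$ is non-empty, $\#T$ is even, and every vertex of $T$ has weighted degree $D$.

We check that $m$ has type $D$. Let $X$ be a set of vertices of $G$.
First, suppose that $X$ splits the vertices of some $B_v$ into two non-empty parts.
We claim that $m[X]\geq D$.
If one part is $\{v_0\}$, then the edges of $B_v$ contribute $D$ to $m[X]$.
If both parts have two vertices, then they contribute $4D/3-1\geq D$.
In the remaining case, one part is $\{v_i\}$ with $i\geq1$, and the edges of $B_v$ contribute $D-1$.
By Lemma \ref{lem:bridge}, the $i$-th edge at $v$ lies on a cycle of $W$.
This gives a path in $G$ from $v_i$ to another vertex of $B_v$ that uses no edge of $B_v$.
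The path crosses $\delta(X)$ either in an edge of $W$, which has weight $1$, or inside another $B_{v'}$, whose edges then contribute at least $D-1\geq1$.
This proves the claim.

Next, suppose that $X$ splits no $B_v$, so that we can regard it as a set of vertices of $W$.
If $X$ separates $u$ and $u'$, then $m[X]\geq d$ by Theorem \ref{thm:KO} (1).
If $X$ is $T$-odd, then it contains an odd number of vertices of $T$ that were not replaced, because each $B_v$ has an even number of vertices.
Hence, $X$ separates some vertex of degree $D$ from its inverse, and $m[X]\geq D$.
Therefore, $m$ has type $D$.

Apply Proposition \ref{prop:product} to $m$ and $\sigma=\sigma_u$.
At most three edges leave each $B_v$, so a cycle of $G$ uses either none or two of them.
Consequently, when we contract each $B_v$ to $v$, a cycle of $G$ becomes either a single vertex or a cycle of $W$.
Discarding the cycles of the first kind, we obtain a cycle weighting $c$ of $W$ with constant load $D-1$.
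Its transition weights are as follows.
\begin{itemize}
\item At a vertex of degree $D$ other than $u$ and $u'$, they are all equal to $1$.
\item At a small vertex, they are determined by \eqref{eq:marginal}. They equal $D-1$ if the degree is $2$, and $(D-1)/2$ if the degree is $3$.
\item At $u$ and $u'$, they are at least $1$ and are matched by $\sigma_u$.
\end{itemize}
Thus, $c$ is balanced, and all its transition weights are at least $1$.

The balanced cycle weightings with constant load and with all transition weights at least $1$ form a polyhedron defined by finitely many linear conditions with integer coefficients.
We have shown that this polyhedron is non-empty, so it contains a rational point.
Clearing denominators, we obtain the integer-valued cycle weighting in the statement.

Since $W$ is connected and has at least four vertices, some vertex is incident with two edges leading to different neighbors.
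The transition weight of these two edges is positive, and every cycle containing both has length at least three.
Hence, $U$ is polygonal by Theorem \ref{thm:KO} (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Suppose that there are two exceptional generators.
They have frequencies at least $4$, and a third generator has a larger frequency than both.
This excludes cases (1) and (2).
By Lemma \ref{lem:bridge}, the total length is at least $4+4+5+2(n-3)=2n+7$, which excludes case (3).
Hence, Theorem \ref{thm:main} applies in each case.
\end{proof}

\begin{remark}\label{rem:limit}
The bound on the number of exceptional generators is used in two places.
In Lemma \ref{lem:peel}, each set $R_i$ is bounded by only two cuts of weight $d$, and this is why some $T$-join avoids its boundary.
In Theorem \ref{thm:two}, we match the transition weights at only one pair of vertices, because Proposition \ref{prop:one} controls the cost at only one vertex.
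In particular, our argument does not cover words of rank three whose frequencies are, for example, $5$, $6$ and $7$.
\end{remark}

\begin{thebibliography}{Edm65}

\bibitem[Edm65]{Edm65}
J. Edmonds, \emph{Maximum matching and a polyhedron with $0,1$-vertices}, J. Res. Nat. Bur. Standards Sect. B \textbf{69B} (1965), 125--130.

\bibitem[EJ73]{EJ73}
J. Edmonds and E. L. Johnson, \emph{Matching, Euler tours and the Chinese postman}, Math. Programming \textbf{5} (1973), 88--124.

\bibitem[Kim11]{Kim11}
S.-h. Kim, \emph{Geometricity and polygonality in free groups}, Internat. J. Algebra Comput. \textbf{21} (2011), 235--256.

\bibitem[KO14]{KO14}
S.-h. Kim and S.-i. Oum, \emph{Hyperbolic surface subgroups of one-ended doubles of free groups}, J. Topol. \textbf{7} (2014), 927--947. The numbering follows arXiv:1009.3820.

\bibitem[KW12]{KW12}
S.-h. Kim and H. Wilton, \emph{Polygonal words in free groups}, Q. J. Math. \textbf{63} (2012), 399--421.

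\bibitem[LT26]{LT26}
H. Le and H. Tran, \emph{Surface subgroups of Baumslag doubles along short words}, preprint (2026), arXiv:2609.21191.

\bibitem[Sch03]{Sch03}
A. Schrijver, \emph{Combinatorial optimization: polyhedra and efficiency}, Algorithms and Combinatorics \textbf{24}, Springer, Berlin, 2003.

\bibitem[Sey79]{Sey79}
P. D. Seymour, \emph{Sums of circuits}, in: Graph theory and related topics (J. A. Bondy and U. S. R. Murty, eds.), Academic Press, New York, 1979, 341--355.

\bibitem[Wil18]{Wil18}
H. Wilton, \emph{Essential surfaces in graph pairs}, J. Amer. Math. Soc. \textbf{31} (2018), 893--919.

\end{thebibliography}

\end{document}
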